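# Removing the spectrum of a selfadjoint operator by finite rank and trace class perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranov and Yakubovich described the compact selfadjoint operators that become Volterra after a perturbation of rank one. We solve this problem for every rank. Rank $n$ suffices if and only if the counting function of the reciprocal eigenvalues differs, on every interval, by at most $n-1$ from that of the zeros of some Krein class function. We derive explicit integral tests for the least rank. We also solve the problem for trace class perturbations.

## 1. Introduction

Throughout, $A$ is a compact selfadjoint operator of infinite rank on a separable Hilbert space. Multiple eigenvalues and a kernel are allowed. We write $T=T(A)$ for the sequence of reciprocals of the nonzero eigenvalues, counted with multiplicity. A *Volterra operator* is a compact operator with spectrum $\{0\}$. Put $d\Pi=dx/(1+x^2)$.

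An entire function $\Phi$ is of *Cartwright class* if it has finite exponential type and $\log^+|\Phi|\in L^1(\Pi)$. An infinite sequence $T\subset\mathbb R\setminus\{0\}$ is a *Cartwright sequence* if it is the zero sequence of such a function. In that case
$$F_T(z)=\lim_{r\to\infty}\prod_{t\in T,\ |t|<r}\Big(1-\frac zt\Big)$$
exists and is of Cartwright class. A Cartwright sequence is a *Krein sequence* if it has no repetitions and
$$\sum_{t\in T}\frac1{t^2|F_T'(t)|}<\infty .$$

### Previous results

Baranov and Yakubovich [BY, Theorems 1.1 and 1.2] proved that an injective $A$ with simple spectrum has a Volterra perturbation of rank one if and only if $T$ is a Krein sequence. This is also the condition for $A^{-1}$ to have a singular rank one perturbation with empty spectrum. Baranov [B, §8] extended the rank one criterion to normal operators. Related two-spectra criteria for deficiency indices $(1,1)$ are due to Woracek [W] and to Silva and Toloza [ST].

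For larger perturbations there is a necessary condition due to M. G. Krein [GK, Theorem IV.8.2]. If a Volterra operator has trace class imaginary part, then the reciprocals of the nonzero eigenvalues of its real part are the zeros of a Cartwright class function. Matsaev and Sodin [MS] sharpened this quantitatively and asked about the converse.

I know of no earlier necessary and sufficient condition for any rank $n\ge2$, for unspecified finite rank, or for the trace class.

### New results

**Theorem 1.** *For every $n\ge1$ the following are equivalent.*

(i) *$A+K$ is Volterra for some $K$ of rank at most $n$.*

(ii) *$T$ is a Cartwright sequence, and there are real $\sigma_k\to0$ and complex $c,c_k$ with $\sum|c_k|<\infty$ such that*
$$|F_T(x)|^{-1/n}\le\Big|c+\sum_k\frac{c_kx}{1-\sigma_kx}\Big|,\qquad x\in\mathbb R .$$

(iii) *There is a Krein sequence $S$ such that, for every bounded interval $I$,*
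$$|\#(T\cap I)-\#(S\cap I)|\le n-1 .$$

(iv) *$V=A+P+K_1$ is Volterra for some $P\ge0$ of rank at most $n-1$ and some $K_1$ of rank one.*

*If $A$ is injective, then $V$ and $V^*$ in (iv) can be taken injective.*

For $n=1$, condition (iii) says that $T=S$, which is the criterion of [BY].

Taking inverses gives the unbounded version. Let $\mathcal A$ be selfadjoint with compact inverse and eigenvalue sequence $T$. Then a closed densely defined operator $\mathcal L$ with empty spectrum and $\operatorname{rank}(\mathcal L^{-1}-\mathcal A^{-1})\le n$ exists if and only if (iii) holds.

Let $\nu(A)$ be the least $n$ satisfying (i), with $\nu(A)=\infty$ if there is none. The next tests involve only $F_T$.

**Theorem 2.** *Let $T$ be a Cartwright sequence and $F=F_T$.*

(a) *If $|F|^{-1/n}\in L^1(\Pi)$, then $\nu(A)\le n$.*

(b) *If $\nu(A)\le n$, then $\Pi\{|F|<\varepsilon\}=O(\varepsilon^{1/n})$. Moreover, for every $L>0$ the set $\{x\in\mathbb R:|x^nF(x)|\le L\}$ has density zero.*

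(c) *$\nu(A)<\infty$ if and only if $1/F\in L^p(\Pi)$ for some $p>0$. In that case*
$$q\le\nu(A)\le\lfloor q\rfloor+1,\qquad\text{where } q=\inf\{u>0:\ |F|^{-1/u}\in L^1(\Pi)\}.$$

Thus $q$ determines $\nu(A)$ unless $q$ is an integer. For integers $q\ge2$ both values occur (Section 4).

**Theorem 3.** *Let $(s_k)$ be the nonzero eigenvalues of $A$. The following are equivalent.*

(a) *$A+K$ is Volterra for some trace class $K$.*

(b) *$\sum|s_k-1/t_k|<\infty$ for some Cartwright sequence $(t_k)$.*

(c) *$A+K_0+K_1$ is Volterra for some $K_1$ of rank one and some trace class $K_0$ that is diagonal in an eigenbasis of $A$.*

Matsaev and Sodin asked whether every Cartwright class canonical product of genus one with real zeros is the Carleman determinant of the real part of a Volterra operator with trace class imaginary part. Theorem 3 gives this up to a trace class change of the real part. We do not settle their question in its exact form.

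## 2. Standard tools

Inequalities between meromorphic functions are understood off a discrete set. "Bounded type" means bounded type in both the upper and the lower half-plane.

**The Cartwright class** [L2, Lectures 16–17]. By a theorem of Krein, an entire function is of Cartwright class if and only if it is of bounded type. If such a function $\Phi$ has zero sequence $T\subset\mathbb R\setminus\{0\}$, then $\log|\Phi|\in L^1(\Pi)$ and $\Phi=\Phi(0)e^{i\gamma z}F_T$ with $\gamma$ real. If $\Phi$ is real on $\mathbb R$, then $\gamma=0$.

**Cauchy series.** Put
$$\kappa_\sigma(z)=\frac z{1-\sigma z}=\frac1{1/z-\sigma}.$$
For real $\sigma$ this function maps $\mathbb C_+$ into itself. For $\sigma\ne0$ it has residue $-p^2$ at $p=1/\sigma$.

A *Cauchy series* is a finite or infinite sum
$$R=c+\sum_kc_k\kappa_{\sigma_k},\qquad\sum\|c_k\|<\infty .$$
Its *nodes* $\sigma_k$ are distinct real numbers, tending to $0$ if there are infinitely many. Its coefficients lie in a real Hilbert space. When only real arguments matter, we regard $\mathbb C$, and the complex matrices with the Hilbert–Schmidt norm, as real Hilbert spaces.

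By a *Herglotz function* we mean a function meromorphic in $\mathbb C$, real on $\mathbb R$, with nonnegative imaginary part in $\mathbb C_+$. The Herglotz functions regular at $0$ are exactly the real Cauchy series with all $c_k\ge0$ [L1, Ch. VII]. In particular, scalar Cauchy series are of bounded type.

For a Krein sequence $S$ we have [BY, Lemma 5.1]
$$\frac1{F_S}=1-\sum_{t\in S}\frac{\kappa_{1/t}}{t^2F_S'(t)}. \tag{1}$$

**Step functions.** A *step function* is a bounded integer-valued function $\xi$ on $\mathbb R$ that is locally constant off a set with no finite accumulation point. Put
$$W_\xi(z)=\exp\int_{\mathbb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\xi(t)\,dt .$$
This extends to a meromorphic function that is real on $\mathbb R$, has only real zeros and poles, and satisfies $|W_\xi(i)|=1$. Its order at $x\in\mathbb R$ is $\xi(x-)-\xi(x+)$.

By the exponential representation, the nonzero Herglotz functions are exactly the positive multiples of the $W_\xi$ with $\xi$ taking values in $\{0,1\}$. Hence every $W_\xi$ is of bounded type. Below, $\xi$ plays the role of Krein's spectral shift function.

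**Perturbation determinants** [GK, Ch. IV, §3]. Let $B$ be compact and $K$ of finite rank. The function
$$D(z)=\det\big(I-zK(I-zB)^{-1}\big)$$
is meromorphic. Its order at $z\neq0$ is the algebraic multiplicity of $1/z$ for $B+K$ minus that for $B$. So $B+K$ is Volterra exactly when $1/D$ is entire and its zeros are the reciprocal eigenvalues of $B$, with multiplicity.

**Lemma 1.** *Let $B$ be compact and normal, let $\sigma_k$ be distinct eigenvalues of $B$, and let $\sum|r_k|<\infty$. Then $1+\sum r_k\kappa_{\sigma_k}$ is the determinant of a perturbation $K$ of rank at most one. Moreover:*

(a) *If the $r_k$ are real and of one sign, $K$ can be taken selfadjoint.*

(b) *If $B$ is injective and $(\sigma_k)$ is infinite and square summable, $K$ can be chosen so that $B+K$ and its adjoint are injective.*

*Proof.* Take unit eigenvectors $e_k$ and put $K=-\langle\cdot,b\rangle a$, where $a=\sum a_ke_k$ and $b=\sum b_ke_k$. Then $D=1+\sum a_k\bar b_k\kappa_{\sigma_k}$. So it suffices to factor $r_k=a_k\bar b_k$ with $(a_k),(b_k)\in\ell^2$. In case (a), take $a=\pm b$.

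In case (b), set $a_k$ for even $k$, and $b_k$ for odd $k$, equal to $\max(|r_k|^{1/2},|\sigma_k|)$. The other factor then has modulus at most $|r_k|^{1/2}$. We get $a\notin\operatorname{Ran}B$ and $b\notin\operatorname{Ran}B^*$, which gives both injectivity statements. ∎

## 3. Proof of Theorem 1

Write $F=F_T$ when $T$ is a Cartwright sequence. We use one more condition, which also depends only on $T$ and $n$:

(ii′) *$T$ is a Cartwright sequence, and $|F|^{-1/n}\le\|R\|$ on $\mathbb R$ for a vector-valued Cauchy series $R$ whose nodes all lie in $\{1/t:t\in T\}$.*

### 3.1. Lowering the exponent

The next lemma adapts the fact that Schur complements of matrix Herglotz functions are Herglotz.

**Lemma 2.** *Let $R=c+\sum c_k\kappa_{\sigma_k}$ be a nonconstant Cauchy series. For $\alpha>0$ put*
$$m=-\alpha+\sum\|c_k\|\kappa_{\sigma_k}.$$
*There is a nonconstant complex-valued Cauchy series $R_1$ such that, on $\mathbb R$,*
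$$\|R\|\le|R_1|\qquad\text{and}\qquad\frac{\|R\|^n}{|m|}\le|R_1|^{n-1}\quad\text{for all }n\ge2 .$$

*Proof.* Complexify the coefficient space, and let $u\cdot v$ be the bilinear extension of its inner product. The function $Q=(R\cdot R)/m$ is meromorphic, real on $\mathbb R$, and regular at $0$.

Omit zero terms and put $\mu_k=\|c_k\|$, $u_k=c_k/\mu_k$, $g_k=\kappa_{\sigma_k}$. Add one more index with $\mu_*=\alpha$, $u_*=-c/\alpha$, $g_*=-1$. Summing over all indices, we have $m=\sum\mu_kg_k$ and $R=\sum\mu_kg_ku_k$.

At a point of $\mathbb C_+$ put $v=R/m$. Since the $u_k$ are real and $mv=R$,
$$\begin{aligned}\sum\mu_kg_k\|u_k-v\|^2&=\sum\mu_kg_k\|u_k\|^2-R\cdot\bar v-R\cdot v+m\,v\cdot\bar v\\&=m+\alpha-\|c\|^2/\alpha-Q .\end{aligned}$$
The left side has nonnegative imaginary part. Hence $m-Q$ is Herglotz, and so $Q$ is a real Cauchy series.

Put $R_1=m+iQ$. On $\mathbb R$ we have $\|R\|^2=|mQ|\le|R_1|^2$, and
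$$\|R\|^n/|m|=|m|^{n/2-1}|Q|^{n/2}\le|R_1|^{n-1}.\qquad∎$$

In particular, (ii′) implies (ii).

### 3.2. Necessity of the majorant

**Lemma 3.** *(i) implies (ii′).*

*Proof.* Write $K=-U_1U_2^*$, where $U_1,U_2$ map $\mathbb C^n$ into the Hilbert space. Let $E_\sigma$ be the eigenprojections of $A$ and put $C_\sigma=U_2^*E_\sigma U_1$. By the Cauchy–Schwarz inequality, $\sum\|C_\sigma\|<\infty$. The perturbation determinant is
$$D(z)=\det\big(zC_0+M(z)\big),\qquad M=I+\sum_{\sigma\ne0}C_\sigma\kappa_\sigma .$$
It is of bounded type, and $1/D$ is entire with zero sequence $T$. Therefore $T$ is a Cartwright sequence and $1/D=e^{i\gamma z}F$ with $\gamma$ real. It remains to eliminate the node $0$.

Since $|F(iy)|\ge1$, the function $D$ is bounded on one half of the imaginary axis. By dominated convergence, $M(iy)=o(|y|)$. Hence $\det C_0=0$. Expanding the determinant by columns gives
$$|D(x)|\le C\big(|x|^{n-1}\|M(x)\|+\|M(x)\|^n\big).$$
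So $f=|F|^{-1/n}$ satisfies
$$f(x)\le C\big(\varepsilon|x|+\varepsilon^{1-n}\|M(x)\|\big),\qquad x\in\mathbb R,\quad0<\varepsilon\le1, \tag{2}$$
with $C$ independent of $x$ and $\varepsilon$.

For $j\ge1$ write $M=H_j+M_j$, where $H_j$ is a finite partial sum including $I$, and the norms of the coefficients of the tail $M_j$ sum to at most $2^{-jn}$. Each $H_j$ is bounded near infinity. Choose $\rho_j\uparrow\infty$ so that
$$\|H_j(x)\|\le2^{-jn}|x|\qquad\text{for }|x|\ge\rho_j.$$
Choose nonzero eigenvalues $\tau_j$ of $A$ with $|\tau_j|\rho_{j+1}\le1$. Then $|x|\le2|\kappa_{\tau_j}(x)|$ for $|x|\le\rho_{j+1}$. Taking $\varepsilon=2^{-j}$ in (2), we get
$$f(x)\le C\big(4\cdot2^{-j}|\kappa_{\tau_j}(x)|+2^{j(n-1)}\|M_j(x)\|\big),\qquad\rho_j\le|x|\le\rho_{j+1}.$$
For $|x|\le\rho_1$ we have $f\le C(\rho_1+\|M\|)$.

Thus $f\le\|R\|$, where $R$ is a constant multiple of the orthogonal sum
$$1\oplus M\oplus\bigoplus_{j\ge1}\big(2^{-j}\kappa_{\tau_j}\oplus2^{j(n-1)}M_j\big).$$
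The coefficient norms of the $j$th summand add up to at most $2^{1-j}$. So $R$ is a Cauchy series, and its nodes are nonzero eigenvalues of $A$. ∎

### 3.3. Cancelling zeros against poles

For a step function $\xi$ with no jump at $0$, put
$$D_\xi=\frac1{FW_\xi},\qquad\mathcal N(\xi)=\sum_{p\text{ a pole of }D_\xi}p^{-2}\lim_{z\to p}|(z-p)D_\xi(z)| .$$
A multiple pole makes $\mathcal N(\xi)$ infinite. The order of $D_\xi$ at $x$ is the jump of $\xi$ at $x$ minus the multiplicity of $x$ in $T$.

**Lemma 4.** *If $\mathcal N(\xi_0)<\infty$ for such a step function with values in $\{0,\dots,n-1\}$, then (iii) holds.*

*Proof.* Let $Z$ consist of $T$ and the jump points of $\xi_0$. Let $X$ be the set of functions $\mathbb R\setminus Z\to\{0,\dots,n-1\}$ that are constant on each component. It is compact in the product topology.

If $\xi,\xi'\in X$ agree on $[-r,r]$, then $W_\xi/W_{\xi'}$ is uniformly close to $1$ on any fixed compact set once $r$ is large. Thus the contribution of each $p\in Z$ to $\mathcal N$ is continuous on $X$, and $\mathcal N$ is lower semicontinuous. Hence
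$$X_0=\{\xi\in X:\mathcal N(\xi)\le\mathcal N(\xi_0)\}$$
is compact.

Give the points of $Z$ positive summable weights. The total weight of the poles of $D_\xi$ is continuous in $\xi$. Choose $\xi\in X_0$ minimizing it.

Suppose $D_\xi(x)=0$, and let $(a,b)$ be the largest open interval containing $x$ and no pole. On $(a,b)$ the function $\xi$ is nondecreasing, and it jumps up at $x$. Therefore both
$$\xi_a=\xi+\mathbf 1_{(a,x)}\qquad\text{and}\qquad\xi_b=\xi-\mathbf 1_{(x,b)}$$
belong to $X$.

Suppose first that $a$ and $b$ are finite. For $e\in\{a,b\}$,
$$D_{\xi_e}(z)=D_\xi(z)\,\frac{z-e}{z-x}\,\frac{|i-x|}{|i-e|}.$$
This function has the same poles as $D_\xi$, except that the simple pole $e$ has disappeared.

Write $x=\theta a+(1-\theta)b$ with $0<\theta<1$. Every pole $p$ lies outside $(a,b)$, so
$$|p-x|=\theta|p-a|+(1-\theta)|p-b|.$$
Consequently
$$\begin{aligned}\theta|i-a|\,\mathcal N(\xi_a)+(1-\theta)|i-b|\,\mathcal N(\xi_b)&=|i-x|\,\mathcal N(\xi)\\&\le\big(\theta|i-a|+(1-\theta)|i-b|\big)\mathcal N(\xi).\end{aligned}$$
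So one of $\xi_a,\xi_b$ lies in $X_0$. This contradicts minimality.

Hence all zeros of $D_\xi$ lie in unbounded intervals free of poles. There are at most two such maximal intervals. Each contains at most $n-1$ zeros, counted with multiplicity, because $\xi$ is nondecreasing there.

Given such a zero $x$, replace $\xi$ by $\xi_e$, where $e$ is an infinite endpoint. This multiplies $D_\xi$ by a constant multiple of $1/(z-x)$. It removes one zero, keeps the poles, and keeps $\mathcal N$ finite. After finitely many steps we have $\xi\in X$ such that $\mathcal N(\xi)<\infty$ and $D_\xi$ has no zeros.

Now $FW_\xi$ is entire, real on $\mathbb R$, nonzero at $0$, and of bounded type. Let $S$ be its zero sequence. Then $\#(T\cap I)-\#(S\cap I)$ is the sum of the jumps of $\xi$ in $I$, so its modulus is at most $n-1$. In particular $S$ is infinite. Finally, $FW_\xi$ is a constant multiple of $F_S$, and $\mathcal N(\xi)<\infty$ says that $S$ is a Krein sequence. ∎

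### 3.4. Conditions (ii), (ii′) and (iii) are equivalent

We already know that (ii′) implies (ii).

**(ii) implies (iii).** Apply Lemma 2 successively with exponents $n,n-1,\dots,2$. We obtain Herglotz functions $m_1,\dots,m_{n-1}$, regular and nonzero at $0$, and a Cauchy series $\widetilde R$ such that
$$|Fm_1\cdots m_{n-1}|^{-1}\le|\widetilde R|\quad\text{on }\mathbb R .$$
The product $m_1\cdots m_{n-1}$ is a positive multiple of some $W_{\xi_0}$, where $0\le\xi_0\le n-1$ and $\xi_0$ has no jump at $0$. Comparing the two sides near each pole bounds $\mathcal N(\xi_0)$ by a constant times the sum of the moduli of the coefficients of $\widetilde R$. Lemma 4 gives (iii).

**(iii) implies (ii′).** By (iii), there is a step function $\xi$ with values in $\{0,\dots,n-1\}$ whose jump at each point is its multiplicity in $T$ minus its multiplicity in $S$.

For $0\le j\le n-1$, let $F_j$ be $FW_{\min(\xi,j)}$, normalized by $F_j(0)=1$. Truncating $\xi$ does not enlarge its upward jumps, so $F_j$ is entire. We have $F_0=F$ and $F_{n-1}=F_S$.

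The quotient $F_j/F_{j-1}$ is a real multiple of the Herglotz function $W_{\mathbf 1_{\{\xi\ge j\}}}$. It therefore has the form $1+\sum r_k\kappa_{\sigma_k}$ with real $r_k$ of one sign. Each node is either $0$ or the reciprocal of a zero of $F_{j-1}$.

Start with $B_0=A\oplus0$, where the second summand is infinite-dimensional. Every finite rank perturbation of $B_0$ has $0$ as an eigenvalue. So Lemma 1(a) gives selfadjoint operators $B_1,\dots,B_{n-1}$ such that $\operatorname{rank}(B_j-B_{j-1})\le1$ and $T(B_j)$ is the zero sequence of $F_j$. By (1) and Lemma 1, one more rank one perturbation makes $B_{n-1}$ Volterra.

Thus $B_0$ satisfies (i). Since $T(B_0)=T$, Lemma 3 gives (ii′).

### 3.5. End of the proof

Clearly (iv) implies (i), and (i) implies (ii′) by Lemma 3. We show by induction on $n$ that the three equivalent conditions imply (iv), together with the injectivity statement.

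For $n=1$, $T$ is a Krein sequence. Apply (1) and Lemma 1. Part (b) of that lemma is available when $A$ is injective, since $\sum_{t\in T}t^{-2}<\infty$.

Let $n\ge2$. Take $R$ from (ii′), and take $m,R_1$ from Lemma 2. The nodes $\sigma_k$ of $R$ are nonzero eigenvalues of $A$. Choose corresponding unit eigenvectors $e_k$ and put
$$\varphi=\sum\|c_k\|^{1/2}e_k,\qquad A_1=A+\alpha^{-1}\langle\cdot,\varphi\rangle\varphi .$$
The determinant of this perturbation is $-m/\alpha$. Hence $T(A_1)$ is the zero sequence of $-Fm/\alpha$, a real entire function of bounded type. So $T(A_1)$ is a Cartwright sequence, and
$$|F_{T(A_1)}|^{-1}=\frac{\alpha}{|Fm|}\le\frac{\alpha\|R\|^n}{|m|}\le\alpha|R_1|^{n-1}.$$
Thus $A_1$ satisfies (ii) with $n-1$ in place of $n$.

If $A$ is injective, then $A_1$ can have a kernel only when $\varphi\in\operatorname{Ran}A$ and $\alpha=-\langle A^{-1}\varphi,\varphi\rangle$. We choose $\alpha$ different from this value. The induction hypothesis applied to $A_1$ finishes the proof. ∎

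## 4. Proof of Theorem 2, and examples

**(a)** Put $f=|F|^{-1/n}$. Since $(\log|F|)''=-\sum_{t\in T}(x-t)^{-2}$, the function $f$ is convex on each component of $\mathbb R\setminus T$.

Choose $\delta>0$ with $[-\delta,\delta]\cap T=\emptyset$. For each component $J=(a_J,b_J)$ of $\mathbb R\setminus(T\cup[-\delta,\delta])$ put
$$\mu_J=\int_Jf(y)\,\frac{dy}{y^2}.$$
By hypothesis, $\sum\mu_J<\infty$.

Let $x\in J$. By convexity, $f\ge f(x)$ on the whole interval between $x$ and one of the endpoints $e$ of $J$. With the convention $1/\infty=0$, this gives $\mu_J\ge f(x)\,|1/x-1/e|$, that is,
$$f(x)\le\mu_J|\kappa_{1/e}(x)|.$$
Hence $f\le\|R\|$ for the Cauchy series
$$R=\Big(\max_{[-\delta,\delta]}f\Big)\oplus\bigoplus_J\mu_J\big(\kappa_{1/a_J}\oplus\kappa_{1/b_J}\big).$$
Lemma 2 turns this into condition (ii) of Theorem 1.

**(b)** For coefficients in a fixed finite-dimensional space, Kolmogorov's weak type inequality in the variable $1/x$ reads
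$$\int_{\{\|\sum c_k\kappa_{\sigma_k}\|>\lambda\}}\frac{dx}{x^2}\le\frac C\lambda\sum\|c_k\|. \tag{3}$$
Together with Theorem 1(ii), this proves the first claim.

For the second claim, split the series $M$ in (2) into a function bounded near infinity and a tail whose coefficient norms sum to at most $\eta$. By (3), the set of $x$ with $r\le|x|\le2r$ where the tail has norm greater than $\delta r$ has Lebesgue measure at most $4C\eta r/\delta$. Since $\eta$ is arbitrary, the set $\{\|M(x)\|>\delta|x|\}$ has density zero for every $\delta>0$. Taking $\varepsilon$ small in (2), we see that the same holds with $f$ in place of $\|M\|$.

**(c)** If $\nu(A)\le n$, then (b) gives $|F|^{-p}\in L^1(\Pi)$ for all $0<p<1/n$, so $q\le n$. If $n>q$, then (a) gives $\nu(A)\le n$. ∎

The first two examples were tested for rank one in [BY, §6].

**Example 1.** Let $T=\{\pm(k+a):k\ge0\}$ with $a>0$. Then
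$$F(z)=\frac{\Gamma(a)^2}{\Gamma(a+z)\Gamma(a-z)},\qquad|F(x)|\asymp x^{1-2a}|\sin\pi(x-a)|\quad(x\to+\infty).$$
If $n>2a-1$, rank $n$ suffices. This follows from Theorem 2(a) for $n\ge2$, and from the Krein condition for $n=1$. If $n\le2a-1$, then $x^nF(x)$ is bounded, and Theorem 2(b) excludes rank $n$. Thus
$$\nu(A)=\max(1,\lfloor2a\rfloor).$$
In particular, every least rank occurs for a simple, uniformly separated sequence $T$.

**Example 2.** Let $T=\{k^2:k>d\}$ with an integer $d\ge1$. Then $|F(x)|\asymp x^{-d-1/2}|\sin\pi\sqrt x|$ as $x\to+\infty$, and $F\ge1$ on the negative axis. So $q=d+\frac12$ and $\nu(A)=d+1$.

**Example 3.** Let $n\ge2$. If $F=\cos^n\pi z$, then $\nu(A)=n$. Indeed, $q=n$, and $A$ is a direct sum of $n$ operators for which rank one suffices. Example 1 with $a=(n+1)/2$ has $\nu(A)=n+1$.

In both cases $\Pi\{|F|<\varepsilon\}\asymp\varepsilon^{1/n}$ as $\varepsilon\to0$. So no criterion based only on the order of this distribution function can replace Theorem 1.

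## 5. Proof of Theorem 3

Call two null sequences *close* if their difference is summable after inserting zero terms and rearranging.

If both sequences consist of infinitely many nonzero terms, no inserted zeros are needed. To see this, collect an infinite summable subfamily of each sequence, the partners of its terms, and all terms matched with zeros. This gives an infinite summable subfamily on each side. Match these two subfamilies by any bijection, and keep the rest of the matching.

Clearly (c) implies (a).

Assume (a) and put $G=\operatorname{Re}(A+K)$. Since $G-A$ is of trace class, the nonzero eigenvalue sequences of $G$ and $A$ are close [K]. If $G$ has infinite rank, then $T(G)$ is a Cartwright sequence by Krein's theorem quoted in the introduction, and (b) follows. Otherwise $(s_k)$ is summable, and $t_k=2^k$ gives (b).

It remains to prove that (b) implies (c). After a diagonal trace class perturbation, we may assume that $T$ is a Cartwright sequence. Put $F=F_T$. We will move the zeros of $F$ to the zeros of $F-c$ for a suitable nonreal $c$.

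Let $\Lambda$ denote length in the metric $|dz|/|z|^2$, which is Euclidean length in the variable $1/z$. We use the Gehring–Hayman theorem ([GH]; [P, Theorem 4.20]):

> In a simply connected proper subdomain of $\mathbb C$, the Euclidean length of a hyperbolic geodesic segment is at most an absolute constant times the length of any path in the domain with the same endpoints.

**Lemma 5.** *There is an absolute constant $C$ such that, for $0<\rho<1$,*
$$\Lambda\{z\in\mathbb C:|F(z)|=\rho\}\le C\,\Lambda\{x\in\mathbb R:|F(x)|<\rho\}.$$

*Proof.* For $z=x+iy$,
$$\operatorname{Im}\frac{F'(z)}{F(z)}=-y\sum_{t\in T}|z-t|^{-2}. \tag{4}$$
So the derivative of $\psi=\log F$ has negative imaginary part in the convex domain $\mathbb C_+$, and $\psi$ is univalent there.

Its image $\Omega$ is invariant under translations to the right. This is part of the MacLane–Vinberg comb representation [EY]; here is a direct argument. The function $h=1/\psi'$ maps $\mathbb C_+$ into itself, so $|h'|\le\operatorname{Im}h/\operatorname{Im}z$ by the Schwarz–Pick lemma. Therefore the hyperbolic speed $|h|/\operatorname{Im}z$ does not increase along solutions of $\dot z=h(z)$. These solutions thus exist for all times $\tau\ge0$, and $\psi(z(\tau))=\psi(z(0))+\tau$.

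By (4), $|F(x+iy)|$ increases strictly to infinity with $y>0$. The part of the level set in $\mathbb C_+$ therefore consists of smooth graphs
$$\gamma_J=\{x+iy(x):x\in J\},$$
one over each component $J$ of $\{x\in\mathbb R:|F(x)|<\rho\}$. We have $y(x)\to0$ at the finite endpoints of $J$, and $0\notin\overline J$. The level set is symmetric about $\mathbb R$ and meets $\mathbb R$ in a discrete set. So it suffices to prove $\Lambda(\gamma_J)\le C\Lambda(J)$.

Let $U=\{x+iy:x\in J,\ 0<y<y(x)\}$. The image $\psi(\gamma_J)$ is an open interval on the line $\operatorname{Re}\zeta=\log\rho$, and $\psi(U)$ lies to the left of this line. Let $\Omega_J$ be the union of $\psi(U)$, $\psi(\gamma_J)$, and the mirror image of $\psi(U)$ in the line.

The set $\Omega_J$ is open. It is simply connected, since it consists of two copies of $J\times(0,1]$ glued along $J\times\{1\}$. It lies in $\Omega$, because each reflected point is a right translate of a point of $\Omega$. By symmetry, $\psi(\gamma_J)$ is a hyperbolic geodesic of $\Omega_J$. Hence $\gamma_J$ is a geodesic of $\psi^{-1}(\Omega_J)$, a domain containing $U$.

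Apply the Gehring–Hayman theorem in the variable $1/z$ to the part of $\gamma_J$ over $[x_1,x_2]\subset J$. As the comparison path, go vertically down to a small height $\varepsilon$, then horizontally, then vertically up. Let $\varepsilon\to0$. The horizontal part contributes at most $\Lambda(J)$. The vertical part over $x_j$ contributes at most
$$\min\big(y(x_j)/x_j^2,\ \pi/(2|x_j|)\big).$$
This tends to $0$ as $x_j$ tends to a finite or infinite endpoint of $J$. ∎

**Choice of $c$.** Put
$$\Sigma(c)=\sum_{F(z)=c}\frac1{|z|^2|F'(z)|},\qquad\Gamma_\theta=F^{-1}\big(\{\rho e^{i\theta}:0<\rho\le\tfrac12\}\big).$$
Changing variables along the curves gives
$$\Lambda\{|F|=\rho\}=\rho\int_0^{2\pi}\Sigma(\rho e^{i\theta})\,d\theta,\qquad\Lambda(\Gamma_\theta)=\int_0^{1/2}\Sigma(\rho e^{i\theta})\,d\rho .$$
By Lemma 5, $\Sigma(e^{i\theta}/2)$ is integrable in $\theta$, and
$$\int_0^{2\pi}\Lambda(\Gamma_\theta)\,d\theta=\int_0^{1/2}\Lambda\{|F|=\rho\}\frac{d\rho}\rho\le C\int_{\mathbb R}\log^+\frac1{2|F(x)|}\,\frac{dx}{x^2}.$$
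The last integral is finite, because $F(0)=1$ and $\log|F|\in L^1(\Pi)$. Also, $\int_0^{2\pi}|w-e^{i\theta}/2|^{-1/2}\,d\theta$ is bounded uniformly in $w\in\mathbb C$.

Using Fubini's theorem and Fatou's lemma, we conclude that almost every $c=e^{i\theta}/2$ satisfies
$$\Sigma(c)<\infty,\qquad\Lambda(\Gamma_\theta)<\infty,\qquad\liminf_{r\to\infty}\int_0^{2\pi}|F(re^{iu})-c|^{-1/2}\,du<\infty. \tag{5}$$
Fix a nonreal such $c$ for which $F-c$ has infinitely many zeros $z_j$. Picard's theorem excludes at most one value. The $z_j$ are nonreal, and hence simple by (4). Put $\lambda_j=1/z_j$.

**The sequences $(\lambda_j)$ and $(s_k)$ are close.** The set $\Gamma_\theta$ misses $\mathbb R$, so it contains no critical point of $F$. Its components are therefore arcs on which $|F|$ is strictly monotone. Each has finite $\Lambda$-length, so both of its ends converge on the Riemann sphere.

By local invertibility of $F$, the lower end of an arc is a zero of $F$ or $\infty$, and the upper end is some $z_j$ or $\infty$. Each $z_j$ is the upper end of exactly one arc. A zero of $F$ of multiplicity $d$ is the lower end of exactly $d$ arcs.

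With $1/\infty=0$, the arcs thus match $(s_k)$ with $(\lambda_j)$, allowing inserted zeros. The total displacement is at most $\Lambda(\Gamma_\theta)<\infty$.

It follows that there is a diagonal trace class operator $K_0$ such that the normal operator $N=A+K_0$ has exactly the $\lambda_j$ as its nonzero eigenvalues, all simple.

**The rank one step.** Put
$$D=\frac{1-c}{F-c},\qquad r_j=-\frac{1-c}{z_j^2F'(z_j)}.$$
By (5), $\sum|r_j|<\infty$. Comparing residues shows that
$$g(z)=\frac{D(z)-1}z-\sum_j\frac{r_j}{1-\lambda_jz}$$
is entire. We show that $g=0$, using a classical estimate for such series (compare [GO, Ch. 5]):
$$\int_0^{2\pi}\Big|\sum_j\frac{r_j}{1-\lambda_jre^{iu}}\Big|^{1/2}du\le C\Big(\sum_j|r_j|\Big)^{1/2}. \tag{6}$$

To check (6), split $(r_j)$ into four sequences and so assume $r_j\ge0$. If $|\lambda|r\le1$, then $1/(1-\lambda z)$ has positive real part in $|z|<r$. Otherwise it equals $1$ minus the function $1/(1-1/(\lambda z))$, which has positive real part in $|z|>r$. Now apply Smirnov's $H^{1/2}$ estimate for functions with positive real part to each of the two groups.

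Every finite part of the sum in (6) tends to $0$ uniformly as $r\to\infty$. Applying (6) to the tails, we see that its left side tends to $0$. Together with (5), this gives
$$\liminf_{r\to\infty}\int_0^{2\pi}|g(re^{iu})|^{1/2}\,du=0 .$$
Since $|g|^{1/2}$ is subharmonic, $g=0$. Thus $D=1+\sum r_j\kappa_{\lambda_j}$.

By Lemma 1, $D$ is the determinant of a rank one perturbation $K_1$ of $N$. The function $1/D$ is entire, with simple zeros exactly at the points $1/\lambda_j$. Hence $N+K_1=A+K_0+K_1$ is Volterra. ∎

## References

[B] A. D. Baranov, *Spectral theory of rank one perturbations of normal compact operators*, Algebra i Analiz 30:5 (2018), 1–56; arXiv:1804.02349.

[BY] A. D. Baranov, D. V. Yakubovich, *One-dimensional perturbations of unbounded selfadjoint operators with empty spectrum*, arXiv:1304.5800.

[EY] A. Eremenko, P. Yuditskii, *Comb functions*, Contemp. Math. 578 (2012), 99–118.

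[GH] F. W. Gehring, W. K. Hayman, *An inequality in the theory of conformal mapping*, J. Math. Pures Appl. 41 (1962), 353–361.

[GK] I. Gohberg, M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, AMS, 1969.

[GO] A. A. Goldberg, I. V. Ostrovskii, *Value Distribution of Meromorphic Functions*, AMS, 2008.

[K] T. Kato, *Variation of discrete spectra*, Comm. Math. Phys. 111 (1987), 501–504.

[L1] B. Ya. Levin, *Distribution of Zeros of Entire Functions*, AMS, 1980.

[L2] B. Ya. Levin, *Lectures on Entire Functions*, AMS, 1996.

[MS] V. Matsaev, M. Sodin, *Entire functions and compact operators with $S_p$-imaginary component*, Israel Math. Conf. Proc. 15 (2001), 243–260; arXiv:math/0007012.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[ST] L. O. Silva, J. H. Toloza, *On the spectral characterization of entire operators with deficiency indices (1,1)*, J. Math. Anal. Appl. 367 (2010), 360–373.

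[W] H. Woracek, *De Branges spaces of entire functions closed under forming difference quotients*, Integral Equations Operator Theory 37 (2000), 238–249.
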